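\documentclass[aps,letterpaper,12pt]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title{Quark-hadron duality in polarization observables
at the scale of the resonance spacing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the behavior at large momentum transfer $q$ of the four inclusive
responses of a Dirac quark bound by a scalar linear potential $br$ and a
vector color Coulomb potential. Earlier evidence for duality in this model
was numerical. Our main result is an asymptotically exact formula for the
responses, resonance bumps included, at an energy resolution of order $b/q$.
A suitable average over one resonance spacing reproduces the scaling
function. For purely scalar confinement, each shell of resonances is
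separately dual to free quark scattering, and the bumps cancel in the
polarization asymmetries. With a Coulomb potential, we bound the bumps in
$A_1$ and show that the scaling functions cannot agree with the free quark
ones, even after a shift. We also trace the very slow scaling of $g_1$
reported for this model to a sign in its relation to the responses.
\end{abstract}

\maketitle

\section{Introduction}

In inclusive electron scattering, the resonance bumps of a structure
function average to the curve measured in the deep inelastic region
\cite{bg}. This quark-hadron duality has been tested for unpolarized
structure functions \cite{jlab,clas12} and for the polarization asymmetry
$A_1$ \cite{hermes}; see \cite{reviews} for reviews. It offers a way to reach
large $x_{Bj}$ with resonance region data. To use it, one has to know how wide
an average is needed, and what error remains for each observable.

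These questions are usually studied in models. One line of work uses the
constituent quark model, where Close and Isgur showed how sums over
resonances of both parities lead to parton model results \cite{ci}. Another
confines a single relativistic quark. There, the bound-bound transition,
whose final states are infinitely narrow resonances, is compared with the
bound-free transition, whose final state is a plane wave. For a spinless
quark in an oscillator, the form factors are known in closed form, and the two
transitions were shown analytically to have the same scaling curve
\cite{ijmvo,jvo02}.

For a Dirac quark in a linear potential, the bound-bound results have been
numerical. Jeschonnek and Van Orden computed the unpolarized \cite{jvo04} and
polarized \cite{jvo05} responses up to $q=10$~GeV. They found qualitative
duality with and without a Coulomb potential, fast scaling of $A_1$, and very
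slow scaling of $g_1$. With Tjon, they extended the unpolarized calculation to
$30$~GeV using WKB wave functions \cite{vjt}. An extrapolation indicated that
the two transitions agree for a scalar potential, but not when a Coulomb
potential is added. Paris, Pandharipande and Sick had found persistent final
state interactions for other potentials \cite{pp,paris}. All of these
calculations smooth the resonances with a width that does not shrink as $q$
grows, so at large $q$ they do not test local duality.

In this paper, we treat the model of \cite{jvo05} analytically, for all of its
potentials and all four responses. We obtain the scaling functions, which
settles the question left to extrapolation in \cite{vjt}. We then resolve the
responses down to the resonance spacing. The result, Eq.~(\ref{main}), gives
the position, shape and size of the bumps, and with them the error of a
duality average. To our knowledge, no such formula has been given for a
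confined Dirac quark.

Several ingredients have precedents. The phase in our scaling functions is
the eikonal phase, or gauge link, of parton distributions \cite{link}.
Single-resonance duality in $e^+e^-$ annihilation was explained in potential
models by relating bound state normalizations to level spacings \cite{bell}.
There one partial wave contributes, while here their number grows with $q$.
The oscillator-like WKB spectrum for scalar confinement is known from
\cite{mur}. Oscillations of the type we find are familiar from closed-orbit
theory in atomic physics \cite{delos}.

Section~\ref{model} defines the model and Section~\ref{obs} the observables.
Section~\ref{results} treats scaling, the approach to scaling, local duality,
the p-wave and the dependence on the potential, and is followed by a summary.
Two appendices contain the estimates for the radial Dirac equation.

\section{The Model}
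\label{model}

A quark of unit charge and mass $m\ge0$ moves around an infinitely heavy,
neutral spectator, with
\begin{equation}
H=\bm\alpha\cdot\bm p+\beta S(r)+V(r),\qquad S=m+br,\qquad
V=-\frac{a(r)}{r}.
\end{equation}
We assume that $a(r)\ge0$ is smooth on $[0,\infty)$, that its derivatives
decay exponentially, and that $a(0)<1/2$. This covers the three cases of
\cite{jvo05}: $a=0$, the static potential with $a=0.241$, and the running
potential with $a(0)=0.157$. It also covers the value $a=0.4$ of \cite{vjt}.

The square of $H-V$ is $p^2+S^2$ plus a bounded term, and Hardy's inequality
gives $\|\psi/r\|\le2\|\bm p\psi\|$. Thus $V$ has relative bound at most
$2a(0)<1$. It follows that $H$ is self-adjoint, has a discrete spectrum, and
obeys
\begin{equation}
\|\bm p\psi\|+\|S\psi\|+\|\psi/r\|\le C\,(\|H\psi\|+\|\psi\|).
\label{domain}
\end{equation}
The target is the lowest positive energy state with $\kappa=-1$. It has
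energy $E_0$, spin direction $\hat s$, and wave function
\begin{equation}
\Psi=\frac1{\sqrt{4\pi}}
\begin{pmatrix}\psi_u(r)\,|\hat s\rangle\\
i\psi_l(r)\,\bm\sigma\cdot\hat{\bm r}\,|\hat s\rangle\end{pmatrix},
\end{equation}
with a real s-wave $\psi_u$ and a real p-wave $\psi_l$.

We take $\bm q$ along $z$ and write $\bm r=(\bm\rho,z)$. For energy transfer
$\nu$, the final energy is $E=E_0+\nu$, and our scaling variable is $y=E-q$.
It differs from that of \cite{jvo05} by $O(m^2/q)$. Throughout, $o(1)$ refers
to $q\to\infty$ with $y$ bounded, and $C$ denotes constants independent of $q$
and of the partial wave. In estimates we use units with $b=1$.

\section{Spin Observables}
\label{obs}

With $\alpha^0=1$, the hadronic tensor is
\begin{equation}
W^{\mu\nu}=\langle\Psi|\alpha^\mu e^{-iqz}\,\delta(H-E)\,
e^{iqz}\alpha^\nu|\Psi\rangle .
\label{tensor}
\end{equation}
For the bound-free transition, $H$ in Eq.~(\ref{tensor}) is replaced by
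$\bm\alpha\cdot\bm p+\beta m$. Negative energy states lie at $y<-q$, and
keeping or dropping them changes none of our results. The responses are
\begin{align}
R_L&=W^{00},& R_{T'}&=-2\,{\rm Im}\,W^{12}\big|_{\hat s=\hat z},\nonumber\\
R_T&=W^{11}+W^{22},&
R_{TL'}&=2\sqrt2\,{\rm Im}\,W^{20}\big|_{\hat s=\hat x}.
\end{align}
These signs reproduce the bound-free scaling functions of \cite{jvo05}, where
$R_{T'}<0$ and $R_{TL'}>0$ near the peak.

In the rest frame of a target of mass $M$, the standard definition of the spin
structure functions \cite{jaffe} reads
\begin{equation}
M\,{\rm Im}\,W^{ij}=\epsilon^{ijk}\Big[(g_1+g_2)\,\hat s^k
-g_2\,\frac{q^k\,\bm q\cdot\hat s}{\nu^2}\Big].
\end{equation}
Since $[H,e^{iqz}]=q\alpha_ze^{iqz}$, we have $qW^{23}=\nu W^{20}$. With
$Q^2=q^2-\nu^2$ and $\gamma=Q/\nu$, this gives
\begin{equation}
g_1-\gamma^2g_2=-\frac M2R_{T'},\qquad
g_1+g_2=\frac{M}{2\sqrt2}\,\frac\nu q\,R_{TL'} .
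\label{gs}
\end{equation}
Using $F_1=MR_T/2$, we obtain
\begin{align}
g_1&=\frac M2\frac{\nu^2}{q^2}
\Big(-R_{T'}+\frac{Q^2}{\sqrt2\,q\nu}R_{TL'}\Big),&
A_1&=-\frac{R_{T'}}{R_T},\nonumber\\
g_2&=\frac M2\frac{\nu^2}{q^2}
\Big(R_{T'}+\frac{\nu}{\sqrt2\,q}R_{TL'}\Big),&
A_2&=\frac{Q}{\sqrt2\,q}\frac{R_{TL'}}{R_T}.
\label{pol}
\end{align}
In the arXiv version of \cite{jvo05}, the same positive $R_{TL'}$ enters these
relations with the opposite sign. We discuss the consequences in
Section~\ref{pwave}.

\section{Analytic Results}
\label{results}

By the polarization identity, each $W^{\mu\nu}$ is a linear combination of
positive distributions
\begin{equation}
R(q,y)=\langle\Phi|\delta(H-q-y)|\Phi\rangle,\qquad \Phi=e^{iqz}\phi ,
\label{generic}
\end{equation}
where $\phi$ is a constant matrix times $\Psi$. By Eq.~(\ref{domain}),
$(1+r)\phi$ is square integrable. We derive our results for
Eq.~(\ref{generic}). They then hold for each response $R_K$, with
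$K=L,T,T',TL'$.

\subsection{$y$-scaling for the bound-free and bound-bound transitions}

Define
\begin{equation}
\Lambda_\pm=\tfrac12(1\pm\alpha_z),\qquad
H_\perp=\bm\alpha_\perp\cdot\bm p_\perp+\beta S,\qquad
\chi(\rho,z)=\int_0^zdz'\,V\big(\sqrt{\rho^2+z'^2}\big).
\end{equation}
The operator $H_\perp$ anticommutes with $\alpha_z$. We compare
\begin{equation}
H_q=e^{-iqz}(H-q)e^{iqz}=H-2q\Lambda_-
\quad\mbox{with}\quad h=p_z+V=e^{-i\chi}p_ze^{i\chi}.
\end{equation}
For nonreal $\zeta$, put $\cG_q=(H_q-\zeta)^{-1}$,
$\cG=(h-\zeta)^{-1}\Lambda_+$ and $X=(H_\perp\cG-\Lambda_-)\phi$. Then
$\Lambda_-X=X$, and
$(H_q-\zeta)(\cG\phi+X/2q)=\phi+(H-\zeta)X/2q$. Therefore
\begin{equation}
\cG_q\phi=\cG\phi+\frac1{2q}\big[1-\cG_q(H-\zeta)\big]X
\label{resolvent}
\end{equation}
whenever $\cG\phi$ and $X$ lie in the domain of $H$. This is so if $\cG\phi$
and $\Lambda_-\phi$ are smooth with compact support away from the $z$ axis.
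Such $\phi$ are dense, because $\chi$ is smooth away from the axis. As
$\|\cG_q\|\le1/|{\rm Im}\,\zeta|$, it follows that $\cG_q\to\cG$ on every
vector. The Stone-Weierstrass theorem then gives
\begin{equation}
f(H_q)\phi\to f(h)\Lambda_+\phi
\label{strong}
\end{equation}
for every continuous $f$ that vanishes at infinity.

The eigenfunctions of $h$ are $e^{iyz-i\chi}$. After smoothing with any fixed
$f$, the response thus tends to the equally smoothed scaling function
\begin{equation}
\cF(y)=\int d^2\rho\,\cD(\rho,y),\qquad
\cD=\overline{|\Lambda_+\tilde\phi|^2},\qquad
\tilde\phi=\int\frac{dz}{\sqrt{2\pi}}\,e^{-iyz+i\chi}\phi .
\label{scaling}
\end{equation}
The bar is the average over the direction of $\bm\rho$. The density $\cD$ is
continuous in $y$ and bounded by $C\int dz\,(1+r)^2\overline{|\phi|^2}$.

For $K=L,T,T',TL'$, the matrices between $\tilde\Psi^\dagger$ and $\tilde\Psi$
are $\Lambda_+$, $2\Lambda_-$, $-2\Lambda_-\Sigma_z$ and $\sqrt2\,\Sigma_x$.
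The phase $\Omega=yz-\chi$ is odd in $z$. Hence $\tilde\Psi$ has upper
component $\cA|\hat s\rangle$ and lower component
$(\cB\sigma_z+i\cC\,\bm\sigma\cdot\hat{\bm\rho})|\hat s\rangle$, with the real
amplitudes
\begin{equation}
(\cA,\cB,\cC)=\int\frac{dz}{\sqrt{8\pi^2}}
\Big(\psi_u\cos\Omega,\ \ \frac zr\,\psi_l\sin\Omega,\ \
\frac\rho r\,\psi_l\cos\Omega\Big).
\end{equation}
The four densities are
\begin{align}
\cD_L&=\tfrac12\big[(\cA+\cB)^2+\cC^2\big],&
\cD_{T'}&=-(\cA-\cB)^2+\cC^2,\nonumber\\
\cD_T&=(\cA-\cB)^2+\cC^2,&
\cD_{TL'}&=\sqrt2\,(\cA^2-\cB^2).
\label{dens}
\end{align}

The same argument applies to the bound-free transition, with $\chi=0$. The
confining potential does not appear in $h$, because
$\Lambda_+\beta\Lambda_+=0$. \emph{For $V=0$, the two transitions therefore
have identical scaling functions for all four responses.}

We will also need the contribution of a given range of partial waves. Let
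$L=l+\frac12=|\kappa+\frac12|$, where $l$ is the orbital angular momentum of
the upper component, and let $\Pi=(-1)^l$ be the parity. Both commute with $H$
and with $r$. The orbital operator $\bm\ell=\bm r\times\bm p$ satisfies
\[
e^{-iqz}\,\bm\ell^2\,e^{iqz}/q^2=(\bm\ell/q+\bm r\times\hat z)^2\to\rho^2
\]
on smooth functions of compact support. These form a core, so bounded
continuous functions of the operators converge on every vector
\cite{rs}. Now $L$ commutes with $(\bm\ell^2)^{1/2}$ and differs from it by at
most $3/2$. For bounded, uniformly continuous $\eta$, it follows that
\begin{equation}
e^{-iqz}\eta(L/q)e^{iqz}\to\eta(\rho)
\label{impact}
\end{equation}
on every vector. Furthermore, the matrix elements of
$e^{-iqz}\Pi e^{iqz}=e^{-2iqz}\Pi$ tend to zero by the Riemann-Lebesgue lemma.
Together with Eq.~(\ref{strong}), this gives
\begin{equation}
\Big\langle\Phi\Big|\frac{1\pm\Pi}2\,\eta(L/q)\,f(H-q)\Big|\Phi\Big\rangle
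\to\frac12\int dy\,f(y)\int d^2\rho\,\eta(\rho)\,\cD(\rho,y).
\label{refined}
\end{equation}
Each parity carries half of the strength.

\subsection{Approach to scaling}

For $V=0$, Eq.~(\ref{resolvent}) also yields the first correction. In this
case $\phi$ lies in the domain of $H^2$, which is that of $p^2+r^2$. The
operator $\cG$ is an exponentially damped integral of translations and
preserves this domain. So Eq.~(\ref{resolvent}) applies to $\phi$ itself.
Letting $\cG_q\to\cG$ on its right side, we find
\begin{equation}
2q\,(\cG_q-\cG)\phi\to
\big(H_\perp\cG+\cG H_\perp-\cG H_\perp^2\cG-\Lambda_-\big)\phi ,
\end{equation}
where $H_\perp^2=p_\perp^2+S^2+ib\beta\bm\alpha_\perp\cdot\hat{\bm r}$.

The response smoothed with a Breit-Wigner function of fixed width $\Gamma$ is
$R^\Gamma={\rm Im}\langle\phi|\cG_q|\phi\rangle/\pi$ at $\zeta=y+i\Gamma/2$.
The bound-free result follows by setting $b=0$ in $H_\perp$. The leading
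difference between the two transitions is therefore
\begin{equation}
R^\Gamma-R^\Gamma_{\rm free}=\frac{b}{2\pi q}\,{\rm Im}\big\langle\phi\big|
\beta r\cG+\cG\beta r
-\cG\big(2mr+br^2+i\beta\bm\alpha_\perp\cdot\hat{\bm r}\big)\cG
\big|\phi\big\rangle+o(1/q).
\label{first}
\end{equation}
It is of order $1/q$ and is determined by the ground state alone.

\subsection{Local duality in the bound-bound transition}

We now let the averaging interval shrink with $q$. For a continuous kernel
with $|\omega(x)|\le C/(1+x^2)$, define
\begin{equation}
\bar R_K(q,y)=\frac qb\int dy'\,
\omega\Big(\frac{q\,(y'-y)}b\Big)R_K(q,y').
\end{equation}
Our main result is that, uniformly for bounded $y$,
\begin{equation}
\boxed{\ \bar R_K(q,y)=\int d^2\rho\,\cD_K(\rho,y)
\sum_{N=-\infty}^\infty\omega\big(N-\theta(q+y,\rho)\big)+o(1)\ }
\label{main}
\end{equation}
with the densities of Eq.~(\ref{dens}) and
\begin{equation}
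\theta(E,\rho)=\frac{E^2}{2b}-\frac{2mE}{\pi b}-\frac32
-\frac2\pi\,\chi\Big(\rho,\frac{2E}b\Big).
\label{theta}
\end{equation}

\subsubsection{Derivation}

Set $b=1$. Let $\Phi_c$ be the component of $\Phi$ in the channel
$c=(\kappa,m_j)$, and let $\mu_c=\|(1+r)\Phi_c\|^2$. The sum
$\sum_c\mu_c=\|(1+r)\phi\|^2$ is independent of $q$. We use three properties
of the radial equation. The first is proved in Appendix~\ref{appA}. The other
two are proved in Appendix~\ref{appB}, and hold uniformly for bounded $E-q$
and for $L/q$ in a compact subset of $(0,\infty)$.

\begin{enumerate}
\item[(a)] Let $P_I$ project on the levels in an interval $I$ that contains
$E$ and has length at most $1/E$. For large $E$,
$\|(1+r)^{-1}P_I\|^2\le C/E$.

\item[(b)] A channel has exactly one level $E_{Nc}$ for each integer
$N\equiv l\pmod2$, and $\theta(E_{Nc},L/q)=N+o(1)$.

\item[(c)] The strength of this level is
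\begin{equation}
|\langle Nc|\Phi\rangle|^2=\frac2q\big[\sigma_c(E_{Nc})+o(1)\,\mu_c\big].
\end{equation}
Here $0\le\sigma_c(E)\le C\mu_c$, and
$|\sigma_c(E)-\sigma_c(E')|/\mu_c\to0$ as $q\to\infty$ and $E-E'\to0$.
\end{enumerate}

First we remove the tails. Taking the adjoint in (a) gives
$\|P_I\Phi_c\|^2\le C\mu_c/E$. Hence any interval of length $1/q$ above
$E=q/2$ carries a strength of at most $C\mu_c/q$ in channel $c$. The levels
below $q/2$ contribute $O(q^{-3})$ to $\bar R$. Apart from these, channel $c$
contributes at most
\begin{equation}
C\mu_c\sum_{j=-\infty}^{\infty}\ \max_{j\le x\le j+1}|\omega(x)| .
\label{tails}
\end{equation}
We may therefore assume that $\omega$ has compact support. Next, let
$0\le\eta_0\le1$ be continuous with compact support in $(0,\infty)$. By
Eq.~(\ref{impact}),
\[
\sum_c\big[1-\eta_0(L/q)\big]\mu_c\to
\int d^3r\,\big[1-\eta_0(\rho)\big](1+r)^2|\phi|^2 ,
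\]
which can be made arbitrarily small. The right side of Eq.~(\ref{main}) obeys
the same bounds. It suffices to prove Eq.~(\ref{main}) with a factor $\eta_0$
inserted on both sides.

Second, we identify the sum of the $\sigma_c$. For continuous $\eta$ with
compact support in $(0,\infty)$, let
\[
Z^\pm(y;\eta)=\sum_{c:\ \Pi=\pm1}\eta(L/q)\,\sigma_c(q+y).
\]
Since $\partial_E\theta=q\,(1+o(1))$, the levels in each channel are spaced by
$(2+o(1))/q$. For $f$ of compact support, (b) and (c) turn the left side of
Eq.~(\ref{refined}) into a Riemann sum, equal to $\int dy\,fZ^\pm+o(1)$. By
(c), $Z^\pm$ varies arbitrarily little over a short fixed interval once $q$ is
large. Taking $f$ to be a narrow peak, we conclude that
\begin{equation}
Z^\pm(y;\eta)\to\frac12\int d^2\rho\,\eta(\rho)\,\cD(\rho,y)
\label{Z}
\end{equation}
uniformly for bounded $y$. We also have $|Z^\pm|\le C\max|\eta|$. The
convergence is thus uniform over any bounded, equicontinuous family of
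functions $\eta$ with a common compact support.

Finally, the levels within the support of $\omega$ satisfy
$q(E_{Nc}-E)=N-\theta(E,L/q)+o(1)$, by (b). With (c), the truncated average
becomes $2Z^+(y;\eta_+)+2Z^-(y;\eta_-)+o(1)$, where
\[
\eta_\pm(\rho)=\eta_0(\rho)\sum_{(-1)^N=\pm1}
\omega\big(N-\theta(E,\rho)\big).
\]
These functions depend on $E$. They form a bounded, equicontinuous family,
because $\partial_\rho\theta$ is bounded on the support of $\eta_0$, uniformly
in $E$. Equation~(\ref{Z}) now gives Eq.~(\ref{main}).

\subsubsection{The averaging interval}

The triangular kernel $\omega(x)=\max(0,1-|x|)$ satisfies
$\sum_N\omega(N-\theta)=1$. For this kernel,
\begin{equation}
\bar R_K(q,y)\to\cF_K(y).
\end{equation}
\emph{An average with full width $b/q$ at half maximum reproduces the scaling
function, for every response and every potential considered.} This width is
only half the distance between the levels of any one partial wave.

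Now take the Gaussian smoothing
$e^{-(\nu-\nu')^2/\epsilon^2}/(\sqrt\pi\epsilon)$ of \cite{jvo05}, with
$\tau=\epsilon q/b$ fixed. Poisson summation gives
\begin{equation}
R^\epsilon_K=\int d^2\rho\,\cD_K\,\Theta+o(1),\qquad
\Theta=1+2\sum_{n=1}^\infty e^{-(\pi n\tau)^2}\cos2\pi n\theta\ >0 .
\label{gauss}
\end{equation}
The $n$th term oscillates in $E$ with frequency $n\pi q/b$. This is the time
at which the struck quark returns to the target for the $n$th time. For $R_L$
and $R_T$, the relative size of the bumps is asymptotically at most
\begin{equation}
\Delta_\tau=2\sum_{n=1}^\infty e^{-(\pi n\tau)^2}.
\label{delta}
\end{equation}
A wide Gaussian is the convolution of a narrower one with another Gaussian.
Equations~(\ref{gauss}) and (\ref{tails}) therefore imply
$R_K^\epsilon\to\cF_K$ whenever $\epsilon\to0$ and $\epsilon q\to\infty$.

\subsubsection{Single shells and the polarization asymmetries}

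For $V=0$, $\theta$ does not depend on $\rho$, and Eq.~(\ref{main})
factorizes. Kernels supported between two neighboring points $N-\theta$ give
zero in the limit. The strength therefore collects in shells, narrow compared
with their spacing $b/q$, at the energies
\begin{equation}
E_N=\frac{2m}\pi+\sqrt{b\,(2N+3)+\frac{4m^2}{\pi^2}} .
\end{equation}
A kernel that selects one shell gives
\begin{equation}
\int_{{\rm shell}\ N}d\nu\,R_K=\frac bq\big[\cF_K(E_N-q)+o(1)\big].
\label{shell}
\end{equation}
\emph{Each shell is separately dual to the bound-free transition.} A shell
draws its strength from levels of a single parity, $(-1)^N$. It still gives
the full scaling function, because the two parities contribute equally in
Eq.~(\ref{refined}).

With Gaussian smoothing, $R_K^\epsilon=\cF_K\Theta+o(1)$. The bound
$\Delta_\tau$ is attained at each shell, so the bumps persist as $q\to\infty$
at any fixed $\tau$. However, $\Theta$ is the same for all $K$. Wherever
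$\cF_T\ne0$,
\begin{equation}
A_1^\epsilon=-\frac{R^\epsilon_{T'}}{R^\epsilon_T}\to
A_1^\infty=-\frac{\cF_{T'}}{\cF_T}\qquad\mbox{for every }\tau>0 .
\label{a1}
\end{equation}
The asymmetry is dual even when the shells are fully resolved. The same is
true of $qA_2/Q$, $g_1/F_1$ and $g_2/F_1$.

These asymptotic results match features seen at moderate $q$. For
$b=0.18$~GeV$^2$ and $q=10$~GeV, Eq.~(\ref{delta}) gives
$\Delta_\tau\approx10^{-5}$ at $\epsilon=0.02$~GeV and
$\Delta_\tau\approx0.1$ at $\epsilon=0.01$~GeV. In \cite{jvo04}, bumps appear
for the second width only. In \cite{jvo05}, $R_T$ and $R_{T'}$ have clear bumps
at $q=4$~GeV while $A_1$ has almost none, as Eq.~(\ref{a1}) leads one to
expect.

\subsection{The role of the p-wave contribution}
\label{pwave}

Equations~(\ref{pol}) and (\ref{dens}) give the scaling limits
\begin{equation}
1-A_1^\infty=\frac2{\cF_T}\int d^2\rho\,\cC^2,\qquad
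g_2^\infty=\frac M2\int d^2\rho\,\big[2\cB(\cA-\cB)+\cC^2\big].
\label{g2}
\end{equation}
Both vanish without the p-wave, for any of the potentials. Parseval's theorem
and parity give
\[
-\int dy\,\cF_{T'}=\frac1{\sqrt2}\int dy\,\cF_{TL'}
=\langle\Psi|\bm\Sigma\cdot\hat s|\Psi\rangle .
\]
Thus $\int dy\,g_2^\infty=0$, where the integral includes the timelike region.
This is the Burkhardt-Cottingham sum rule \cite{bc}, and it provides a check of
the sign in Eq.~(\ref{pol}). The opposite sign would give
$\int dy\,g_2^\infty=-2\int dy\,g_1^\infty$.

The sign matters for the onset of scaling. By Eq.~(\ref{gs}), $g_1$ differs
from $-MR_{T'}/2$ only by $\gamma^2g_2$. This is of order $1/q$ and, by
Eq.~(\ref{g2}), it is a p-wave effect at that order. To isolate the kinematic
factors, insert the s-wave scaling relation $R_{TL'}=-\sqrt2R_{T'}$ and let
$d=1-\nu/q=(E_0-y)/q$. Then
\begin{equation}
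\frac{g_1}{-MR_{T'}/2}=
\begin{cases}
1-2d^2+d^3&\mbox{from Eq.~(\ref{pol})},\\
1-4d+4d^2-d^3&\mbox{with the opposite sign}.
\end{cases}
\end{equation}
In the first line, the kinematic $1/q$ terms cancel. The second line has a
large $1/q$ term and turns negative at $d\approx0.38$. This accounts for the
slow convergence of $g_1$ and for its change of sign at low $q$ reported in
\cite{jvo05}. Neither is evidence against duality in $g_1$. The slow decrease
of $A_2$ found there is real, since $Q/q$ falls only like $q^{-1/2}$.

\subsection{Model dependence}

A Coulomb potential changes both the scaling functions and the bumps. The
combination $\cF_L+\frac12\cF_T=\int d^2\rho\,|\tilde\Psi|^2$ is the
probability distribution of $p_z+V$ in the state $\Psi$. By parity, its mean
and variance are
\begin{equation}
\langle y\rangle=\langle V\rangle,\qquad
\langle y^2\rangle-\langle y\rangle^2
=\langle p_z^2\rangle+\langle V^2\rangle-\langle V\rangle^2 .
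\label{moments}
\end{equation}
The bound-free values are $0$ and $\langle p_z^2\rangle$. A nonzero $V$ is not
constant, and $|\Psi|^2>0$ for all $r>0$, so the variance is strictly
increased. \emph{The two sets of scaling functions agree, even up to a common
shift in $y$, only if $V=0$.}

A similar broadening was found for a spinless quark in \cite{pp}, and the
shift $\langle V\rangle$ was used in \cite{paris}. Our conclusion agrees with
the one drawn numerically in \cite{vjt}. The peak shifts tabulated there,
about $+0.02$~GeV, are however opposite in sign to $\langle V\rangle$. This may
reflect a different energy offset; we have not evaluated Eq.~(\ref{dens})
numerically to check it.

The Coulomb potential also spreads out the shells. For constant $a$, the last
term of Eq.~(\ref{theta}) is $(2a/\pi)\ln(4E/b\rho)+o(1)$. The amplitude of
the $n$th harmonic in Eq.~(\ref{gauss}) is then
\begin{equation}
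2e^{-(\pi n\tau)^2}\,\Big|\int d^2\rho\,\rho^{-4ina}\,\cD_K(\rho,y)\Big| .
\end{equation}
The bumps measure a Mellin transform of the impact parameter density. For
$R_L$ and $R_T$, each harmonic is strictly smaller, relative to $\cF_K$, than
for $V=0$.

Since $\Theta$ now depends on $\rho$, it no longer cancels identically in
$A_1$. However, the two helicity densities $\cD_T\pm\cD_{T'}$ are nonnegative.
Each helicity cross section is therefore multiplied by a factor between
$1-\Delta_\tau$ and $1+\Delta_\tau$. For $\Delta_\tau<1$, the extreme values of
the asymmetry are $(A_1^\infty\pm\Delta_\tau)/(1\pm\Delta_\tau A_1^\infty)$.
For all the potentials, and wherever $\cF_T\neq0$, we obtain
\begin{equation}
|A_1^\epsilon-A_1^\infty|\le
\big[1-(A_1^\infty)^2\big]\frac{\Delta_\tau}{1-\Delta_\tau}+o(1).
\label{a1bound}
\end{equation}
The bumps in $A_1$ are suppressed wherever the asymmetry is close to one.

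\section{Summary and Outlook}

We have determined the large $q$ behavior of the responses of a confined Dirac
quark at the resolution of the resonance spacing $b/q$. A triangular average
of that width gives the scaling function. A Gaussian average of width
$\epsilon$ leaves bumps governed by $e^{-(\pi\epsilon q/b)^2}$. For scalar
confinement, each shell is dual to free quark scattering, and the bumps cancel
in the asymmetries. With a Coulomb potential, local duality holds with respect
to scaling functions that contain an eikonal phase, and Eq.~(\ref{a1bound})
bounds the error in $A_1$. These results support the choice of $A_1$ made in
\cite{jvo05} for applications of duality, and they remove the kinematic
objection raised there against $g_1$.

Our results are asymptotic. We have found the $1/q$ correction only for $V=0$
and a fixed smoothing width, and we have not given a rate for the remainder in
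Eq.~(\ref{main}). The model has one active quark, no decays and no gluon
radiation, so it is not a quantitative description of the nucleon. With
several charged quarks, interference terms should distinguish the two parities
\cite{ci}. It would be interesting to see how they modify Eq.~(\ref{shell}).

\appendix

\section{A bound for all partial waves}
\label{appA}

We prove (a) with a multiplier argument of the Morawetz type \cite{morawetz}.
Set $b=1$, $W=E-V$ and $k=\kappa/r$. The channels are orthogonal and the radial
Hamiltonian is real. It is therefore enough to consider a real, normalized pair
of reduced radial functions $u=(G,F)$ in the range of $P_I$. It satisfies
\begin{equation}
G'=-kG+(W+S)F+e_2,\qquad F'=kF-(W-S)G-e_1,
\label{radial}
\end{equation}
with $\|e\|\le1/E$. By Eq.~(\ref{domain}), the norms $\|u'\|$, $\|ku\|$ and
$\|u/r\|$ are at most $CE$. Define
\[
n=G^2+F^2,\qquad s=G^2-F^2,\qquad t=2GF,\qquad Y=Wn-Ss-kt .
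\]
Equation~(\ref{radial}) gives
\begin{align}
s'&=-2kn+2Wt+2(Ge_2+Fe_1),\label{sprime}\\
Y'&=W'n-s+kt/r-2(G'e_1+F'e_2).
\end{align}
We integrate the derivative of $rY/(1+r)$ over $(0,\infty)$. There are no
boundary terms, since $u(0)=0$ and $Y$ is integrable. The functions
$S/(1+r)^2$ and $[a/(1+r)]'$ are bounded, and $\|u'\|\,\|e\|\le C$. Hence
\begin{equation}
E\int\frac{n\,dr}{(1+r)^2}+\int\frac{\kappa t\,dr}{(1+r)^2}\le C .
\label{mor}
\end{equation}
In the second integral, we eliminate $t$ with Eq.~(\ref{sprime}) and integrate
$s'$ by parts. For $E\ge\max|a'|$, we have $W\ge E$ and $|W'|\le W/r$.
Therefore
\[
\int\frac{\kappa t\,dr}{(1+r)^2}\ge
\int\frac{(\kappa^2-\frac32|\kappa|)\,n\,dr}{rW(1+r)^2}
-\frac{\|ku\|\,\|e\|}E
\ge-\frac{\|u/r\|}{2E}-\frac CE\ge-C .
\]
Equation~(\ref{mor}) now gives $\int dr\,n/(1+r)^2\le C/E$, which is (a).

\section{Levels and strengths}
\label{appB}

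We keep this notation, with $e=0$. Let $\rho=L/E=L/q+O(1/q)$ lie in a compact
subset of $(0,\infty)$. With $D=W+S$ and $G=D^{1/2}w$, Eq.~(\ref{radial})
becomes $w''=(U-P)w$, where
\begin{equation}
P=W^2-S^2-\frac{L^2}{r^2},\qquad
U=-\frac1{4r^2}+\frac{\kappa D'}{rD}-\frac{D''}{2D}+\frac{3D'^2}{4D^2}.
\end{equation}
For $r\ge\rho/2$, we have $|U|\le C/r$. The zeros of $P$ are $r_-=\rho+o(1)$
and $r_+=E+O(1)$.

We use two results of Olver \cite{olver}. First, where $P>0$ there are
solutions $P^{-1/4}\exp(\pm i\int\!\sqrt P)$ whose relative errors, and those
of their derivatives, vanish with
\begin{equation}
\int dr\,\big(|P''|P^{-3/2}+P'^2P^{-5/2}+|U|P^{-1/2}\big).
\label{lg}
\end{equation}
Second, consider $w''=(\lambda^2f+g)w$ on a compact interval, where $f$
converges with its derivatives to a function with a single, simple, interior
zero. Let $x_0$ be the zero of $f$, and define $\zeta$, with the sign of $f$,
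by $\frac23|\zeta|^{3/2}=|\int_{x_0}^x\sqrt{|f|}|$. Then there are solutions
$w_A\simeq(\zeta/f)^{1/4}{\rm Ai}(\lambda^{2/3}\zeta)$ and
$w_B\simeq(\zeta/f)^{1/4}{\rm Bi}(\lambda^{2/3}\zeta)$. Their errors, and those
of their derivatives, are $O((1+\max|g|)/\lambda)$ relative to the envelopes of
the Airy functions.

\subsection{The radial solutions}

On $(0,\rho/2]$ we have $|k|>W$. By Eq.~(\ref{sprime}), $-\kappa s$ increases
there, so it is positive for the solution that vanishes at the origin. At
$r=\rho/2$, we have $|k|\simeq2E$ and $D\simeq E$. Inserting $|F|<|G|$ for
$\kappa<0$, or $|F|>|G|$ for $\kappa>0$, into Eq.~(\ref{radial}), we find
\begin{equation}
|w'+\sqrt3\,Ew|\ge\tfrac12E\,|w|\qquad\mbox{at }r=\rho/2 .
\label{cone}
\end{equation}
On $[\rho/2,2\rho]$, Olver's second result applies with $\lambda=E$,
$f\to\rho^2/r^2-1$ and $g=O(1)$. At $\rho/2$, it gives
$w_A'/w_A\simeq\sqrt3E$ and $w_B'/w_B\simeq-\sqrt3E$. By Eq.~(\ref{cone}), the
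$w_B$ part of the regular solution is at most $C$ times its $w_A$ part at that
point. It is thus exponentially small on the whole interval. On $(0,\rho/2]$
we have $n'=-2ks+2St\ge-Cn$, so $n$ is exponentially small there too.

On $[2\rho,E/2]$, we have $P\ge E^2/2$, $P'=O(E^2/r^3+r)$ and
$P''=O(E^2/r^4+1)$. The integral (\ref{lg}) is $O(E^{-1}\ln E)$.

On $[E/2,2E]$, we use the variable $x=r/E$. Olver's second result applies with
$\lambda=E^2$, $f\to x^2-1$ and $g=O(E)$. For $r\ge2E$ we have $U-P>0$, so the
decaying solution has $w'/w<0$. As above, its $w_B$ part is exponentially
small. For $r\ge2E$ we also have $t'=2Sn-2Ws\ge En$. Hence
$E\int_{2E}^\infty n\,dr\le n(2E)$, and this tail is exponentially small.

Let $\xi(r)=\frac\pi4+\int_{r_-}^r\sqrt P$ and $J=\int_{r_-}^{r_+}\sqrt P$. We
can now normalize the regular solution $u_E$ so that
\begin{equation}
G=D^{1/2}P^{-1/4}\sin\xi+o(1),\qquad
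F=D^{-1/2}P^{-1/4}\big(\sqrt P\cos\xi+k\sin\xi\big)+o(1),
\label{wkb}
\end{equation}
uniformly on $\rho+\delta\le r\le(1-\delta)E$, for any fixed $\delta>0$. The
decaying solution has the same form with $\xi$ replaced by $\xi-J-\pi/2$. The
bounds $|{\rm Ai}(x)|\le C|x|^{-1/4}$ and
$|{\rm Ai}'(x)|\le C(1+|x|)^{1/4}$ give
\begin{equation}
n\le C\big(1+|r-r_-|^{-1/2}\big),\qquad n\le C\,|1-r/r_+|^{-1/2}.
\label{env}
\end{equation}
The first bound holds for the regular solution on $(0,E/2]$, and the second
for the decaying solution on $[E/2,2E]$.

\subsection{The levels}

We split $J$ at $r_*=\sqrt E$ and write $P=P_0+P_1$. For $r<r_*$, we take
$P_0=E^2-L^2/r^2$, so that $P_1=O(E)$. For $r>r_*$, we take $P_0=E^2-S^2$, so
that $P_1=O(E^2/r^2)$. Expanding the square root to first order in $P_1$ leaves
a remainder of at most $C\min(P_1^2P_0^{-3/2},|P_1|P_0^{-1/2})$. This
remainder, and any sliver where $P>0>P_0$, contribute $O(E^{-1/2})$ to $J$. The
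two parts are
\begin{align}
J_<&=-\frac{\pi L}2-\chi(\rho,r_*)+J_*+o(1),\nonumber\\
J_>&=\frac{\pi E^2}4-mE+a(\infty)\ln\frac{2E}{r_*}-J_*+o(1),\\
J_*&=Er_*+\frac{L^2}{2Er_*}-\frac1{2E}\int_0^{r_*}S^2dr .\nonumber
\end{align}
The $L^2$ term of $J_>$ follows from
$(\sqrt{P_0}/r)'=-(E^2-mS)/(r^2\sqrt{P_0})$, where $mS$ contributes only
$O(E^{-1}\ln E)$. The Coulomb terms add up to $-\chi(\rho,2E)+o(1)$. Comparing
with Eq.~(\ref{theta}), we find
\begin{equation}
J=\frac\pi2\big[\theta(E,L/q)-l+1\big]+o(1).
\label{J}
\end{equation}

Write $(G,F)\propto(\sin\varphi,\cos\varphi)$ at $r_*$. An energy is an
eigenvalue exactly when the angles of the regular and decaying solutions differ
by a multiple of $\pi$. This difference is continuous in $E$. It is strictly
increasing, because $(F\partial_EG-G\partial_EF)'=n$ makes the first angle
increase and the second decrease. At $r_*$, Eq.~(\ref{wkb}) reads
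$(G,F)=(\sin\xi,\cos\xi)+o(1)$. The difference is therefore $J+\pi/2+o(1)$, up
to a multiple of $\pi$ that is constant by continuity. With Eq.~(\ref{J}), this
proves (b).

\subsection{The strengths}

For $x=r/E$ in a compact subset of $(0,1)$, Eq.~(\ref{wkb}) gives
$n=(1-x\cos2\xi)/\sqrt{1-x^2}+o(1)$. The oscillating term integrates to $o(E)$.
For an eigenfunction, both ends are controlled by Eq.~(\ref{env}), so
\begin{equation}
\|u_E\|^2=\frac{\pi E}2\,\big(1+o(1)\big).
\label{norm}
\end{equation}
For any $E$, let $v_E=u_E/(1+r)$ for $r<q/3$ and $v_E=0$ otherwise. Define
\begin{equation}
\sigma_c(E)=\frac1\pi\big|\langle v_E|(1+r)\Phi_c\rangle\big|^2 .
\end{equation}
By Eq.~(\ref{env}), $\|v_E\|\le C$, so $\sigma_c\le C\mu_c$. For an
eigenfunction, the omitted part of $u_E/(1+r)$ has norm $O(q^{-1/2})$.
Equation~(\ref{norm}) then gives the strength stated in (c).

It remains to compare two energies. Outside $[\rho+\delta,1/\delta]$, the
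squared norm of $v_E$ is at most $C\sqrt\delta+o(1)$, by Eq.~(\ref{env}) and
the exponential smallness for $r<\rho-\delta$. Inside this interval,
Eq.~(\ref{wkb}) depends on $E$, up to $o(1)$, only through $\xi$. Moreover,
$\partial_E\xi=\int_{r_-}^rW/\sqrt P$ is bounded there. Since $\delta$ is
arbitrary, $\|v_E-v_{E'}\|\to0$ as $q\to\infty$ and $E-E'\to0$. This completes
the proof of (c).

\end{document}
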